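\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\CHM}{CHM}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lef}{Lef}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\VHS}{VHS}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
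\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{para}[thm]{}
\newenvironment{npar}[1]{\begin{para}\textbf{#1.}}{\end{para}}
\numberwithin{equation}{section}

\begin{document}

\title{Decomposition of abelian motives by a trace argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian scheme and $\Lef(A)$ its Lefschetz group for a Weil cohomology with coefficients in $F$. Ancona proved that the cycle class map sends an explicit algebra $\cB_{n,F}$ of Chow correspondences isomorphically onto $\End_{\Lef(A)}(H^1(A)^{\otimes n})$. We give a short proof in the same generality. Injectivity and surjectivity both follow from the nondegeneracy of a trace form, which we prove by induction on $n$. We do not use O'Sullivan's splitting theorem, Albert's classification, or the invariant theory of the orthogonal and symplectic groups.
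\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A$ be an abelian variety, or more generally an abelian scheme over a smooth base $S$, and let $H^*$ be a Weil cohomology with coefficients in a field $F$. The Lefschetz group $\Lef(A)$ is the centralizer of the endomorphisms of $A$ in the symplectic group of $H^1(A)$. Over an algebraically closed field, Milne \cite{Mil} showed that its invariants in the cohomology of the powers of $A$ are the polynomials in divisor classes.

Ancona lifted this result to rational equivalence. He introduced the algebra $\cB_{n,F}$ of endomorphisms of the Chow motive $\hh^1(A)^{\otimes n}$ generated by the permutations, the endomorphisms of $A$ and a projector attached to a polarization. From it he built a $\Q$-algebra $B_{i,r}$ of endomorphisms of $\hh^i(A^r)$. Our purpose is to give a simpler proof of his main theorem.

\begin{thm}[{\cite[Th\'eor\`emes 6.1 and 8.2]{Anc}}]\label{thm:intro}
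For all $n$, $i$ and $r$, realization induces isomorphisms of algebras
\[
\cB_{n,F}\iso\End_{\Lef(A)}(H^1(A)^{\otimes n}),\qquad
B_{i,r}\otimes_\Q F\iso\End_{\Lef(A)}(H^i(A^r)).
\]
Hence decompositions of $H^1(A)^{\otimes n}$ and $H^i(A^r)$ under $\Lef(A)$ have canonical lifts to Chow motives over $S$, and isomorphic subrepresentations have isomorphic lifts.
\end{thm}

We also recover its application to Shimura varieties of PEL type (Corollary~\ref{cor:PEL}).

\begin{rem}
In \cite{Anc} the two halves of the theorem have separate proofs. Surjectivity uses Milne's case-by-case description of $\Lef(A)$ and the first fundamental theorem of invariant theory for three families of groups. Injectivity uses O'Sullivan's splitting theorem \cite{OS}; the thesis \cite{AncT} uses the second fundamental theorems instead.

Two other approaches lead to closely related statements. Moonen \cite{Moo} makes a N\'eron--Severi Lie algebra act on the motive of $A$, and deduces that a numerically trivial polynomial in symmetric divisors on an abelian variety is zero. This corresponds to injectivity. Kahn \cite{Kah} computes the Tannakian group of Lefschetz motives over a field without distinguishing cases, which corresponds to surjectivity. His treatment of that category uses Beauville's Fourier formulas and O'Sullivan's theorem. We need none of these results.
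\end{rem}

\begin{npar}{Strategy of proof}
We view $\cB_{n,F}$ as a space of Brauer diagrams \cite{Bra} with $2n$ ends, and prove that its trace form is nondegenerate. Nondegeneracy for $2n-2$ ends forces the radical of $\cB_{n,F}$ to vanish. The kernel of the trace form for $2n$ ends is then generated by an idempotent of rank zero, and such an idempotent vanishes because $\Sym^{2g+1}\hh^1(A)=0$, where $g=\dim A/S$. No relation among the generators has to be found.

Injectivity is an immediate consequence. For surjectivity, nondegeneracy provides projectors onto the spans of the diagrams. Their matrix entries define an integral on $\Lef(A)$, and integrating an invariant tensor shows that it is a combination of diagrams.

Several ideas are borrowed. The induction is modelled on Wenzl's study of Brauer algebras through the Jones basic construction \cite{Wen}; for tensor ideals of the usual Brauer category see also \cite{Cou}. The use of traces of nilpotent elements comes from Jannsen \cite{Jan}. Lemma~\ref{lem:kimura} on idempotents is due to Kimura and O'Sullivan \cite{Kim,AK}, and we include its proof. The integral is the Weingarten formula \cite{BC}, taken as a definition. The conclusion we draw from it is a form of Tannaka duality, as in \cite{Wor,Mal,Sch,DR}, which is a known route to first fundamental theorems \cite{Sch,Ban}. Our contribution is to show that Wenzl's induction runs modulo rational equivalence, and that it suffices for the whole of Theorem~\ref{thm:intro}.
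\end{npar}

\begin{npar}{Organization of the text}
Sections \ref{s:motive} and \ref{s:weil} collect the classical facts on which the statement rests. Section \ref{s:algebra} describes $\cB_{n,F}$ by diagrams. Section \ref{s:dec} deduces the main theorem from nondegeneracy, which is proved in Section \ref{s:nondeg}. Section \ref{s:cons} treats $B_{i,r}$ and Shimura varieties.
\end{npar}

\begin{npar}{Notation}
The base $S$ is connected, smooth and quasi-projective over an arbitrary field. The abelian scheme $A/S$ has relative dimension $g\geq1$, and $A^r$ is its $r$-th power over $S$. The field $F$ has characteristic zero. We write $\cS_n$ for the symmetric group, $\tau$ for the exchange of two tensor factors, and $xy$ for $x\circ y$.
\end{npar}

\section{The motive of an abelian scheme}\label{s:motive}

Let $\CHM(S)_F$ be the category of Chow motives over $S$ with coefficients in $F$ \cite{DM}. It is a pseudo-abelian rigid symmetric tensor category with $\End(\one)=F$. We write $\hh(X)$ for the motive of $X$ and $\LL=\one(-1)$ for the Lefschetz motive.

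\begin{thm}[Deninger--Murre, K\"unnemann, Kings]\label{thm:input}
\leavevmode
\begin{enumerate}
\item[(i)] There is a unique decomposition $\hh(A)=\bigoplus_{i=0}^{2g}\hh^i(A)$ such that multiplication by any integer $m$ acts on $\hh^i(A)$ as $m^i$ \cite[Thm.~3.1]{DM}.
\item[(ii)] Canonically $\Sym^i\hh^1(A)\cong\hh^i(A)$ for $0\le i\le 2g$. Moreover $\hh^{2g}(A)\cong\LL^{\otimes g}$ and $\Sym^{2g+1}\hh^1(A)=0$ \cite{Ku94}.
\item[(iii)] There are isomorphisms $\hh^1(A)\cong\hh^{2g-1}(A)(g-1)\cong\hh^1(A)^\vee(-1)$, defined with rational coefficients \cite{Ku93,Ku94}.
\item[(iv)] The map $\End(A)^{\op}\otimes_\Z F\to\End(\hh^1(A))$ is an isomorphism of algebras \cite[Prop.~2.2.1]{Kin}.
\end{enumerate}
\end{thm}

Put $M=\hh^1(A)$ and $E=\End(M)$. Since $S$ is normal, $A$ has the same endomorphisms as its generic fibre \cite[I.2.7]{FC}. By (iv) and Poincar\'e reducibility, $E$ is therefore a finite-dimensional semisimple $F$-algebra.

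\begin{npar}{Self-duality}
The object $\LL$ is invertible and $\tau$ is the identity on $\LL\otimes\LL$, so we may drop Tate twists from the notation. For $a+b$ even, a morphism $M^{\otimes a}\to M^{\otimes b}$ will always mean a morphism $M^{\otimes a}\to M^{\otimes b}(\frac{b-a}2)$.

An isomorphism as in (iii) turns evaluation and coevaluation into morphisms $\pi:M^{\otimes2}\to\one$ and $\iota:\one\to M^{\otimes2}$ such that
\begin{equation}\label{eq:zigzag}
(\pi\otimes\Id)(\Id\otimes\iota)=\Id_M=(\Id\otimes\pi)(\iota\otimes\Id).
\end{equation}
By adjunction,
\begin{equation}\label{eq:cups}
\Hom(M^{\otimes2},\one)=\pi\,(E\otimes\Id),\qquad
\Hom(\one,M^{\otimes2})=(E\otimes\Id)\,\iota.
\end{equation}
\end{npar}

\section{Weil cohomologies and the Lefschetz group}\label{s:weil}

Fix a Weil cohomology $H^*$ over $S$ with coefficients in $F$, for instance the Betti or $\ell$-adic cohomology of a geometric fibre. We use only its realization functor $R$. This is an $F$-linear symmetric tensor functor from $\CHM(S)_F$ to finite-dimensional graded vector spaces with the Koszul sign rule. The space $R(\hh(X))=H^*(X)$ lies in degrees $\geq0$, and $R(\LL)$ is a line in degree $2$, of which we fix a basis. Put $V=R(M)$.

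\begin{lem}[{cf.\ \cite[Prop.~3.5]{Anc}}]\label{lem:real}
We have $\dim V=2g$, and $R(\hh^i(A))=H^i(A)$ for all $i$.
\end{lem}

\begin{proof}
As $\Sym^{2g+1}V=0$ in the graded sense, $V$ is purely odd of dimension at most $2g$. As $\Sym^{2g}V$ is a line in degree $2g$, the dimension is $2g$ and the degrees of a homogeneous basis add up to $2g$. These degrees are positive, so they all equal $1$. Thus the summand $R(\hh^i(A))=\Sym^iV$ of $H^*(A)$ lies in degree $i$ for every $i$.
\end{proof}

\begin{defin}
The Lefschetz group $\Lef(A)$ is the closed subscheme of $\End(V)$ defined by the equations
\begin{equation}\label{eq:lef}
x\,R(e)=R(e)\,x\quad(e\in E),\qquad R(\pi)\,x^{\otimes2}=R(\pi).
\end{equation}
\end{defin}

The form $R(\pi)$ is nondegenerate, so $\Lef(A)$ is a subgroup scheme of $\GL(V)$. It is reduced, like every algebraic group scheme in characteristic zero \cite[\S11.4]{Wat}. It fixes the tensor $R(\iota)$, whose matrix is inverse to that of $R(\pi)$. By \eqref{eq:cups} it does not depend on the choice of $\pi$.

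\section{The algebra $\cB_{n,F}$}\label{s:algebra}

\begin{defin}[{\cite[D\'ef.~5.2]{Anc}}]
For $n\geq1$, let $\cB_{n,F}$ be the $F$-subalgebra of $\End(M^{\otimes n})$ generated by $\cS_n$, by $E\otimes\Id^{\otimes(n-1)}$ and, if $n\geq2$, by $\iota\pi\otimes\Id^{\otimes(n-2)}$.
\end{defin}

In \cite{Anc} the last generator is normalized to be a projector. This makes no difference, since by \eqref{eq:cups} other nondegenerate choices of $\iota$ and $\pi$ differ from ours by units of $E$.

\begin{defin}
A \emph{string} is any morphism $M\to M$, any morphism $M^{\otimes2}\to\one$ (a \emph{cap}), or any morphism $\one\to M^{\otimes2}$ (a \emph{cup}). A \emph{diagram} $M^{\otimes a}\to M^{\otimes b}$ is a tensor product of strings, preceded and followed by permutations. Let $\cD(a,b)\subset\Hom(M^{\otimes a},M^{\otimes b})$ be the span of the diagrams. Thus $\cD(0,0)=F$, and we put $\cD(a,b)=0$ for $a+b$ odd.
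\end{defin}

By \eqref{eq:cups}, each $\cD(a,b)$ is finite-dimensional and its elements have $\Lef(A)$-equivariant realizations. Let $I_n$ be the span of the composites $dd'$ with $d\in\cD(n-2,n)$ and $d'\in\cD(n,n-2)$, with the convention $I_1=0$.

\begin{lem}\label{lem:diag}
\leavevmode
\begin{enumerate}
\item[(i)] The spaces $\cD(a,b)$ are stable under tensor product and composition.
\item[(ii)] We have $\cB_{n,F}=\cD(n,n)$.
\item[(iii)] The space $I_n$ is a two-sided ideal of $\cB_{n,F}$, and $\cB_{n,F}/I_n$ is semisimple.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Stability under tensor product is clear. When two diagrams are composed, each middle factor $M$ lies on one string of each diagram, so the strings link up into paths and loops. By naturality of the symmetry, the composite is the tensor product of the morphisms defined by these components, up to permutations of source and target. A loop defines an element of $\End(\one)=F$. A path has two ends, so it defines a string.

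(ii) The generators of $\cB_{n,F}$ are diagrams, so $\cB_{n,F}\subset\cD(n,n)$. Conversely, let $\mathcal W\subset\cB_{n,F}$ be the image of the crossed product $E^{\otimes n}\rtimes\cS_n$. A diagram in $\cD(n,n)$ has the same number $q$ of caps and of cups. By \eqref{eq:cups} it equals
\[
w'\bigl((\iota\pi)^{\otimes q}\otimes\Id^{\otimes(n-2q)}\bigr)w\qquad\text{with }w,w'\in\mathcal W.
\]
The middle factor is a product of $q$ conjugates of $\iota\pi\otimes\Id^{\otimes(n-2)}$ by permutations.

(iii) By (i) and (ii), $I_n$ is an ideal. The diagram above lies in $I_n$ if $q>0$, so $\cB_{n,F}/I_n$ is a quotient of $E^{\otimes n}\rtimes\cS_n$. In characteristic zero $E^{\otimes n}$ is semisimple, and so is the crossed product by Maschke's averaging argument.
\end{proof}

\begin{defin}
For $x\in\End(M^{\otimes n})$, let $\tr(x)$ be the ordinary trace of $R(x)$ on $V^{\otimes n}$. Put
\[
\cN(a,b)=\{x\in\cD(a,b):\ \tr(xy)=0\text{ for all }y\in\cD(b,a)\}.
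\]
\end{defin}

As $\tr(xy)=\tr(yx)$, the space $\cN(n,n)$ is a two-sided ideal of $\cB_{n,F}$.

\begin{lem}\label{lem:bend}
The map $x\mapsto x^\flat=(x\otimes\Id)(\Id^{\otimes a}\otimes\iota)$ is a bijection $\cD(a+1,b)\to\cD(a,b+1)$, and it carries $\cN(a+1,b)$ onto $\cN(a,b+1)$.
\end{lem}

\begin{proof}
By \eqref{eq:zigzag}, an inverse is $z\mapsto(\Id^{\otimes b}\otimes\pi)(z\otimes\Id)$. The pair $(\pi\tau,\tau\iota)$ also satisfies \eqref{eq:zigzag}, so $y\mapsto y^\sharp=(\Id^{\otimes a}\otimes\pi\tau)(y\otimes\Id)$ is a bijection $\cD(b,a+1)\to\cD(b+1,a)$. In a basis of $V$, the matrices $(\iota^{jk})$ of $R(\iota)$ and $(\pi_{kl})$ of $R(\pi)$ are mutually inverse, and $R(\tau)$ is minus the usual exchange. Hence, with multi-indices $\alpha$ and $\beta$,
\[
\tr(x^\flat y^\sharp)=-\sum x^{\beta}_{\alpha j}\,\iota^{jk}\,\pi_{kl}\,y^{\alpha l}_{\beta}=-\tr(xy).\qedhere
\]
\end{proof}

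\section{The decomposition theorem}\label{s:dec}

\begin{thm}\label{thm:main}
For all $a,b\geq0$, realization is a bijection
\[
\cD(a,b)\iso\Hom_{\Lef(A)}(V^{\otimes a},V^{\otimes b}).
\]
In particular $R:\cB_{n,F}\to\End_{\Lef(A)}(H^1(A)^{\otimes n})$ is an isomorphism of algebras. Each decomposition of $H^1(A)^{\otimes n}$ into subrepresentations comes from a unique decomposition of $\hh^1(A)^{\otimes n}$ by projectors of $\cB_{n,F}$, and isomorphic subrepresentations lift to isomorphic motives.
\end{thm}

\begin{proof}
We use Proposition~\ref{prop:key} below, which says that all the $\cN(a,b)$ vanish. It gives injectivity, because the kernel of $R$ on $\cD(a,b)$ lies in $\cN(a,b)$. From now on we identify diagrams with their realizations.

The formula for $x^\flat$ also defines bijections between spaces of equivariant maps. For surjectivity it is thus enough to show that every invariant tensor $t\in V^{\otimes m}$ lies in $\cD(0,m)$.

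The evaluation pairing between $\cD(0,m)\subset V^{\otimes m}$ and $\cD(m,0)\subset(V^{\otimes m})^\vee$ is perfect, since $\cN(0,m)$ and $\cN(m,0)$ vanish. So
\[
V^{\otimes m}=\cD(0,m)\oplus K_m,
\]
where $K_m$ is the common kernel of the forms in $\cD(m,0)$. Let $p_m$ be the projector onto the first summand. By Lemma~\ref{lem:diag}(i), diagrams respect both summands, that is,
\begin{equation}\label{eq:nat}
p_b\,d=d\,p_a\qquad\text{for all }d\in\cD(a,b).
\end{equation}

Let $x=(x_{ij})$ be the generic matrix of $\End(V)$. Define a linear form $\int$ on the polynomial ring $F[x_{ij}]$ by requiring, entry by entry, that
\[
\int x^{\otimes m}=p_m\qquad(m\geq0).
\]
This is well defined. Indeed, the entries of $x^{\otimes m}$ are the monomials of degree $m$, two entries coincide exactly when their row and column indices differ by one and the same permutation, and $p_m$ commutes with permutations by \eqref{eq:nat}. Note that $\int1=p_0=1$. For $d\in\cD(a,b)$ and any $m$, \eqref{eq:nat} gives
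\[
\int\bigl(x^{\otimes b}d-d\,x^{\otimes a}\bigr)\otimes x^{\otimes m}
=p_{b+m}(d\otimes\Id^{\otimes m})-(d\otimes\Id^{\otimes m})\,p_{a+m}=0.
\]
Taking $d\in E$ and $d=\pi$, we see that $\int$ kills the product of each equation \eqref{eq:lef} with each monomial. So it vanishes on the ideal of $\Lef(A)$. If $t$ is invariant, the entries of $x^{\otimes m}t-t$ belong to this ideal. Therefore
\[
t=\int x^{\otimes m}t=p_mt\in\cD(0,m),
\]
which proves surjectivity.

The last assertions are formal. A decomposition is a family of orthogonal idempotents with sum $1$, and it lifts uniquely through an isomorphism of algebras. If equivariant projectors $p$ and $q$ have isomorphic images, then $p=zy$ and $q=yz$ for some equivariant $y,z$, and these equations lift too. Finally, every subrepresentation is the image of such a projector. Indeed $\int$ is left invariant, because $h^{\otimes m}p_m=p_m$ for $h\in\Lef(A)$, so it can be used to average any linear projector onto the subrepresentation. (This also shows that $\Lef(A)$ is reductive.)
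\end{proof}

\section{Nondegeneracy results}\label{s:nondeg}

This section does not depend on Section~\ref{s:dec}. We begin with a standard property of finite-dimensional motives; see \cite[\S\S5--7]{Kim} and \cite[\S9]{AK}.

\begin{lem}[Kimura, O'Sullivan]\label{lem:kimura}
An idempotent $p\in\End(M^{\otimes n})$ with $\tr(p)=0$ is zero.
\end{lem}

\begin{proof}
First, an element of $\Q[\cS_N]$ that kills $V^{\otimes N}$ also kills $M^{\otimes N}$. To see this, recall that $\Q[\cS_N]$ is a product of simple algebras, generated as ideals by the Young symmetrizers $c_\lambda$. If the first row of $\lambda$ has length at most $2g$, the corresponding factor acts nontrivially, hence faithfully, on $V^{\otimes N}$ (see \cite[Thm.~6.3]{FH}; the Koszul signs exchange rows and columns). Otherwise $c_\lambda$ is a multiple of a symmetrizer on $2g+1$ letters, and it kills $M^{\otimes N}$ because $\Sym^{2g+1}M=0$.

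Now let $s_m=\sum_{\sigma\in\cS_m}\sgn(\sigma)^{n+1}\sigma$ act on $(M^{\otimes n})^{\otimes m}$ by permuting the $m$ blocks. Its realization is the ordinary antisymmetrizer on $(V^{\otimes n})^{\otimes m}$, which vanishes for $m>(2g)^n$. For such $m$, the element $s_m$ therefore kills $(M^{\otimes n})^{\otimes m}$, and so kills $X^{\otimes m}$, where $X$ is the image of $p$.

The projector $R(p)$ has trace zero, so $R(X)=0$ and the categorical dimension of $X$ is $0$. On $X^{\otimes m}$ we have
\[
s_m=\Bigl(\Id\pm\sum_{i<m}(i\;m)\Bigr)(s_{m-1}\otimes\Id).
\]
The partial trace over the last factor sends $\Id$ to $(\dim X)\,\Id=0$ and each transposition $(i\;m)$ to $\Id$. So it sends $s_m$ to $\pm(m-1)s_{m-1}$. By descending induction, $s_1=\Id_X$ is zero.
\end{proof}

\begin{prop}\label{prop:key}
We have $\cN(a,b)=0$ for all $a,b\geq0$.
\end{prop}

\begin{proof}
We may assume that $a+b=2n$, and we argue by induction on $n$. The case $n=0$ is clear. For $n\geq1$, Lemma~\ref{lem:bend} reduces us to the ideal $\cN(n,n)$ of $\cB=\cB_{n,F}$. It suffices to show that $\cB$ is semisimple. For then $\cN(n,n)$ is generated by an idempotent $p$. We have $\tr(p)=\tr(p\cdot1)=0$, so $p=0$ by Lemma~\ref{lem:kimura}.

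Let $J$ be the radical of the finite-dimensional algebra $\cB$. Its elements are nilpotent, so they have trace zero. Put $I=I_n$. Since $\cB/I$ is semisimple we have $J\subset I$, which settles the case $n=1$.

Let $n\geq2$. The ideal $I/J$ of the semisimple algebra $\cB/J$ has a unit element. Lift it to $u\in I$, so that $(1-u)I\subset J$. For $d\in\cD(n-2,n)$, $d'\in\cD(n,n-2)$ and $j\in J$, both $(1-u)dd'$ and $dd'j$ lie in $J$. Hence
\[
\tr\bigl((1-u)d\cdot d'\bigr)=0,\qquad\tr\bigl(d\cdot d'j\bigr)=0.
\]
Letting $d'$ vary in the first equation and $d$ in the second, we get
\[
(1-u)d\in\cN(n-2,n),\qquad d'j\in\cN(n,n-2).
\]
Both spaces vanish by the induction hypothesis. Thus $(1-u)I=0$ and $IJ=0$. As $J\subset I$, we conclude that $J=uJ\subset IJ=0$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Consequences}\label{s:cons}

\begin{npar}{The algebra $B_{i,r}$}
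The K\"unneth formula and Theorem~\ref{thm:input} give $\hh^1(A^r)=M^{\oplus r}$. So $\hh^i(A^r)$ is the image of the projector $s=\frac1{i!}\sum_{\sigma\in\cS_i}\sigma$ on
\[
(M^{\oplus r})^{\otimes i}=(M^{\otimes i})^{\oplus r^i}.
\]
The matrix entries of $s$ are rational combinations of permutations, so $s$ belongs to $\Mat_{r^i}(\cB_{i,\Q})$, where $\cB_{0,\Q}=\Q$. Following \cite[8.1]{Anc}, where this matrix algebra is denoted by $\cB_{i,\Q}^{\oplus r^i}$, put
\[
B_{i,r}=s\,\Mat_{r^i}(\cB_{i,\Q})\,s\ \subset\ \End(\hh^i(A^r)).
\]
\end{npar}

\begin{proof}[End of the proof of Theorem~\ref{thm:intro}]
Chow groups commute with extension of coefficients, and $\cB_{i,F}$ has generators defined over $\Q$. Hence $\cB_{i,F}=\cB_{i,\Q}\otimes_\Q F$. Theorem~\ref{thm:main} then gives
\[
\Mat_{r^i}(\cB_{i,\Q})\otimes_\Q F\iso\End_{\Lef(A)}\bigl((V^{\oplus r})^{\otimes i}\bigr).
\]
Multiply on the left and on the right by $s$. The image of $R(s)$ is $H^i(A^r)$ by Lemma~\ref{lem:real}, so we obtain the second isomorphism of the theorem. Decompositions and isomorphisms lift as in Theorem~\ref{thm:main}.
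\end{proof}

\begin{rem}\label{rem:sub}
Suppose that $\pi\tau=\pi$, or equivalently $\tau\iota=\iota$, and define $e\mapsto e^\dagger$ on $E$ by $\pi(e\otimes\Id)=\pi(\Id\otimes e^\dagger)$. Let $E'\subset E$ be a semisimple subalgebra stable under $\dagger$. Allow only the strings $e$, $\pi(e\otimes\Id)$ and $(e\otimes\Id)\iota$ with $e\in E'$. A path made of such strings is again one: the labels slide to one end, changing by $\dagger$ at each turn, and \eqref{eq:zigzag} straightens what remains. So Lemma~\ref{lem:diag}(i) still holds, and the other proofs are unchanged. Theorems \ref{thm:intro} and \ref{thm:main} thus hold with $E'$ in place of $E$, both in the algebras and in \eqref{eq:lef}.
\end{rem}

\begin{npar}{PEL data}
Consider a PEL datum \cite{Kot}, with semisimple algebra with involution $B$ and symplectic $B$-module $W$. Let $G$ be the group of $B$-linear similitudes of $W$ and $G_1$ the subgroup of isometries. The similitude character defines Tate twists in $\Rep(G)$, and $W\cong W^\vee(1)$. Let $S_0$ be the canonical model of the Shimura variety at a neat level, and $f:A_0\to S_0$ the universal abelian scheme.

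The canonical construction \cite[1.18]{Pin} is a tensor functor
\[
\mu:\Rep(G_F)\to\VHS(S_0(\C))_F
\]
compatible with twists. It sends $U=W^\vee\otimes_\Q F$ to $R^1f_*F$. Under it the action of $B$ corresponds to the action of $B$ on $A_0$, and the symplectic form to the class of a polarization.
\end{npar}

\begin{cor}[{\cite[Th\'eor\`emes 1.3 and 8.6]{Anc}}]\label{cor:PEL}
The functor $\mu$ lifts to an $F$-linear monoidal functor $\Rep(G_F)\to\CHM(S_0)_F$ that is compatible with twists and sends $U$ to $\hh^1(A_0)$. The decompositions of the relative cohomology of $A_0^r$ induced by $\mu$ lift canonically to $\CHM(S_0)_F$.
\end{cor}

\begin{proof}
Work on one connected component of $S_0$, with the Betti cohomology of a complex fibre, so that $V\cong U$. The polarization gives a symmetric cup $\one\to\hh^2(A_0)\subset M^{\otimes2}$, which we scale so that it realizes to the symplectic form. It equals $(e\otimes\Id)\iota$ with $R(e)$ invertible. Since $R$ is injective on the finite-dimensional algebra $E$, the element $e$ is invertible, and we may take this cup as our $\iota$.

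The image $E'$ of $B^{\op}\otimes_\Q F$ in $E$ is stable under $\dagger$, because this is true after realization. The group attached to $E'$ is $G_{1,F}$. By Remark~\ref{rem:sub}, every $G_1$-equivariant map $U^{\otimes a}\to U^{\otimes b}$ has a unique lift in the span of the diagrams labelled by $E'$. By uniqueness, the lifts respect composition and tensor product. Their Hodge realizations are given by $\mu$, since this holds for strings and, up to the Koszul sign, for permutations.

Over $\overline F$, the group $G$ is generated by $G_1$ and the scalars. Hence
\[
\Hom_G\bigl(U^{\otimes a}(j),U^{\otimes b}(l)\bigr)=
\begin{cases}
\Hom_{G_1}(U^{\otimes a},U^{\otimes b})&\text{if }a-2j=b-2l,\\
0&\text{otherwise.}
\end{cases}
\]
So the lifts define a functor $U^{\otimes a}(j)\mapsto M^{\otimes a}(j)$. As $G$ is reductive and $W$ is faithful, every representation is a direct summand of a sum of objects $U^{\otimes a}(j)$, and the functor extends to $\Rep(G_F)$. The last assertion is Theorem~\ref{thm:intro} for $E'$.
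\end{proof}

\end{document}
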